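\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Pb}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathcal N}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title[Almost complex curves of large area]
{Almost complex curves of large area in the six-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

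\begin{abstract}
A full superminimal almost complex curve in $S^6$ has area $4\pi d$
with $d$ an integer. Fern\'andez determined the possible areas and the
dimension of the space of such curves in genus zero. We solve both
problems in every genus $g$ in the range $d\geq 1000(g+1)$. The moduli
space is non-empty, normal and of pure complex dimension $d+5(1-g)$,
and the embedded curves are dense in it. Every compact Riemann surface
of genus $g$ has an unbranched immersion of each of these areas. The
dimension formula fails without a lower bound on $d$ which is linear
in $g$.
\end{abstract}

\maketitle

\section{Introduction}
The Hilbert--Cartan equation $Z'=(F'')^2$ is the classical
underdetermined differential equation with symmetry group $G_2$. This
paper concerns its solutions on a compact Riemann surface $X$ of genus
$g$. In homogeneous coordinates a solution is a holomorphic map
$\psi:X\to\Pb^6$ such that
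\begin{equation}\label{main}
(\psi,\psi)=0,\qquad \psi\times\psi'=0,
\end{equation}
where $\C^7$ carries the inner product and the cross product of the
complexified imaginary octonions. Such a map is called horizontal. It
is called full if its image lies in no hyperplane.

Bryant \cite{Br} identified the full horizontal curves with the almost
complex curves $X\to S^6$ which have null torsion and are not totally
geodesic. These are the full superminimal almost complex curves, see
\cite{BVW}. A horizontal curve of degree $d$ gives a possibly branched
minimal surface of area $4\pi d$.

The basic questions are which areas occur and what the dimension of the
space of curves of a given area is. For $X=\Pb^1$ they are answered in
\cite{Fe}: the space is non-empty exactly when $d=6$ or $d\geq8$, and
then it has dimension $d+8$. In higher genus, it is proved in \cite{Br}
that every $X$ occurs, and in \cite{R} that every $X$ occurs as an
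embedded curve. Deformations are constructed in \cite{Ha}, and the
second variation of area is studied in \cite{Ma}. For superminimal
surfaces of higher genus in $S^4$, upper and lower bounds for the
dimension are given in \cite{CM}. To our knowledge, both questions for
$S^6$ have remained open in every positive genus.

\medskip

We answer them for all $g$ and all $d\geq1000(g+1)$. The moduli space
of pairs $(X,\psi)$, with $\psi$ full horizontal of degree $d$, is
non-empty and normal, and each of its components has dimension
\[
d+5(1-g).
\]
The pairs which give embedded surfaces in $S^6$ are dense. For a
general $X$, the space of maps $\psi$ has pure dimension $d+8(1-g)$.
This is Theorem \ref{thmA}.

For an arbitrary $X$, we show in Theorem \ref{thmB} that the space of
maps has a generically smooth component of dimension $d+8(1-g)$ whose
general member is an immersion. Thus every conformal type is realized
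without branch points, with every area $4\pi d$ in our range.

The constant $1000$ is not optimized, but a bound linear in $g$ is
necessary, see Example \ref{ex}. We do not prove irreducibility, and
for special $X$ we do not exclude further components of larger
dimension.

\medskip

Here is the idea of the proof. The obstructions to deforming
$(X,\psi)$ are sextic differentials on $X$ which satisfy one linear
condition at each simple zero of the seventh root of the Wronskian of
$\psi$. This condition prescribes a residue in the seventh order
operator annihilating $\psi$. In a large family of curves three of the
zeros can be made to collide. If the whole family is obstructed, the
prescribed residues determine the double pole of the limiting
operator. Its exponents then give positive integers with
$3a^2+3ab+b^2=25$, and no such integers exist.

\medskip

Section \ref{hor} describes horizontal curves locally. Section
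\ref{col} contains the collision argument. In Section \ref{def} we
compute the obstructions and show that they vanish for most curves. In
Section \ref{exist} we construct curves of all large degrees. The two
theorems are proved in Section \ref{mod}.

\section{Horizontal curves}\label{hor}
In this section we fix the notation and recall the local form of a
solution of \eqref{main}.

\subsection{The distribution}
Let $G$ be the complex group $G_2$, with Lie algebra $\g$, Borel
subgroup $B$ and opposite maximal unipotent subgroup $N^-$. Let $\al$
and $\be$ be the short and the long simple root. We choose vectors
$f_\mu\in\g$ of weight $-\mu$ so that
\[
[f_\al,f_{\al+\be}]=f_{2\al+\be},\quad
[f_\al,f_{2\al+\be}]=f_{3\al+\be},\quad
[f_\be,f_{3\al+\be}]=f_{3\al+2\be}.
\]
The module $V=\C^7$ has a weight basis $v_0,\dots,v_6$, with $v_0$
highest, on which the non-zero actions of $f_\al$ and $f_\be$ are
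\begin{equation}\label{chain}
v_0\xrightarrow{f_\al}v_1\xrightarrow{f_\be}v_2\xrightarrow{f_\al}v_3
\xrightarrow{f_\al}v_4\xrightarrow{f_\be}v_5\xrightarrow{f_\al}v_6.
\end{equation}
The orbit $Q=G/P$ of $\C v_0$ is the quadric of isotropic lines.

For isotropic $v\neq 0$ the kernel of $u\mapsto v\times u$ is a
3-space containing $v$. These spaces define a rank two subbundle
$D\subset T_Q$, and $\Pb(D)=G/B$, see \cite[Sections 2 and 3]{BM}. At
the base point, $D$ is spanned by $f_\al$ and $f_{\al+\be}$. A curve
is horizontal exactly when it is tangent to $D$.

Let $\pi:Q\to S^6$ send $\C v$ to $\pm i\,v\times\bar v/|v|^2$, with
the sign fixed by the convention for the almost complex structure. It
is a submersion, equivariant under the compact form of $G$. We use the
following result of \cite[Section 4]{Br}. For the area, see also
\cite{Fe,Ma}.

\begin{prop}\label{bryant}
The map $\psi\mapsto\pi\circ\psi$ is a bijection from the full
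horizontal curves $X\to Q$ to the non-constant null-torsion almost
complex curves $X\to S^6$ which are not totally geodesic. The area of
$\pi\circ\psi$ is $4\pi\deg\psi$.
\end{prop}

The compact isotropy group $U(2)$ acts irreducibly on the fiber of
$D$, viewed as a real vector space. Hence $d\pi$ is injective on $D$,
and $\pi\circ\psi$ is an immersion if and only if $\psi$ is.

\subsection{Frames and ramification}
The tangent directions lift a non-constant horizontal curve to $G/B$.
Near any point the lift can be written as $\ga(t)B$, with $\ga$ taking
values in a left translate of $N^-$. Modulo the Lie algebra of $P$,
the element $\ga^{-1}\ga'$ is a multiple of $f_\al$. Therefore
\begin{equation}\label{frame}
\ga^{-1}\ga'=u_1f_\al+u_2f_\be
\end{equation}
with holomorphic $u_1,u_2$. Conversely, any solution of \eqref{frame}
gives a horizontal curve $\psi=\ga v_0$.

By \eqref{chain}, the curve is full if and only if
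$u_1u_2\not\equiv0$. From now on all horizontal curves are full. The
coordinates of $\ga v_0$ then form a basis of the kernel of
\begin{equation}\label{op}
\pa\,\frac1{u_1}\,\pa\,\frac1{u_2}\,\pa\,\frac1{u_1}\,\pa\,
\frac1{u_1}\,\pa\,\frac1{u_2}\,\pa\,\frac1{u_1}\,\pa .
\end{equation}
For $X=\Pb^1$, operators of this form and their kernels, the
self-self-dual spaces of polynomials, are studied in \cite{MV,BM}.

The {\it type} of a point $p$ is the pair
$(a,b)=(\ord_pu_1+1,\ord_pu_2+1)$. The point is a branch point if and
only if $a>1$. By \eqref{op}, the linear series of $\psi$ has at $p$
the vanishing orders
\[
0,\ a,\ a+b,\ 2a+b,\ 3a+b,\ 3a+2b,\ 4a+2b.
\]
So the divisor of its Wronskian is $7R(\psi)$, where
\[
R(\psi)=\sum_p(2a+b-3)\,p.
\]
The Wronskian is a section of $\psi^*\mathcal O(7)\otimes K^{21}$,
where $K$ is the canonical bundle of $X$. Hence, for $\deg\psi=d$, the
degree of $R(\psi)$ is
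\[
n=d+6(g-1).
\]
The points of multiplicity one in $R(\psi)$ are the points of type
$(1,2)$. We call them {\it simple flexes}.

The root vectors $f_\al$ and $f_\be$ define homogeneous line bundles
on $G/B$. Let $L_\al$ and $L_\be$ be their pullbacks to $X$. The forms
$u_1dt$ and $u_2dt$ are the local expressions of global sections of
$K\otimes L_\al$ and $K\otimes L_\be$. Consequently
\begin{equation}\label{deg}
\begin{gathered}
\deg L_\al=2-2g+\sum_p(a-1),\qquad \deg L_\be=2-2g+\sum_p(b-1),\\
2\deg L_\al+\deg L_\be=d.
\end{gathered}
\end{equation}

We write $H_d(X)$ for the scheme of full horizontal maps $X\to Q$ of
degree $d$.

\section{Collisions of flexes}\label{col}
In this section $X$ is fixed. We bound the dimension of a family of
horizontal curves whose residues at most flexes are governed by a
single sextic differential.

\subsection{The Wronski map}
Let $G^6_d(X)$ be the projective variety of linear series of degree
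$d$ and projective dimension $6$.

\begin{lem}\label{finite}
The fibers of $R:H_d(X)\to\Sym^nX$ have dimension at most $48$.
\end{lem}
\begin{proof}
The divisor of the Wronskian determines the seventh power of the line
bundle $\mathcal L$ of the series, so there are finitely many choices
of $\mathcal L$. On the Grassmannian of 7-spaces in $H^0(\mathcal L)$,
the Wronskian is a linear function of the Pl\"ucker vector and is
never zero. Hence it defines a finite map, cf.\ \cite{EH}. A series
determines $\psi$ up to $PGL_7$.
\end{proof}

\subsection{The normalized operator}
Fix a local coordinate $t$. Multiply a local basis of a series in
$G^6_d(X)$ by the power $-1/7$ of its Wronskian. The resulting
functions are annihilated by a unique operator
\[
\pa^7+A(t)\pa^5+\cdots
\]
with meromorphic coefficients. We call it the normalized operator. It
is holomorphic away from the zeros of the Wronskian, and it does not
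change if base points are removed.

\begin{lem}\label{A}
Let $t=0$ be a point of type $(a,b)$ of a horizontal curve. Then
\begin{equation}\label{double}
A=\frac{14-2(3a^2+3ab+b^2)}{t^2}+O(t^{-1}).
\end{equation}
At a simple flex the coefficient of $t^{-2}$ is $-12$. Moreover, at a
simple flex a holomorphic function $s$ satisfies
$\Res_0\,s\,dt/(u_1^3u_2^2)=0$ if and only if
\begin{equation}\label{bal}
2s'(0)+s(0)\Res_0A\,dt=0.
\end{equation}
\end{lem}
\begin{proof}
Put $h_i=u_i'/u_i$. By \eqref{op}, the normalized operator equals
$(\pa-c_6)\cdots(\pa-c_0)$, where $c_{6-j}=-c_j$ and
$(c_4,c_5,c_6)=(h_1,h_1+h_2,2h_1+h_2)$. Therefore
\[
A=-\sum_j(6-j)c_j'-\frac12\sum_jc_j^2
=18h_1'+10h_2'-6h_1^2-6h_1h_2-2h_2^2.
\]
The residues of $h_1$ and $h_2$ are $a-1$ and $b-1$, which gives
\eqref{double}.

At a simple flex write $h_1=\mu+O(t)$ and $h_2=t^{-1}+\kappa+O(t)$.
Then $\Res_0A\,dt=-6\mu-4\kappa$, and both conditions say
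$s'(0)=(3\mu+2\kappa)s(0)$.
\end{proof}

The next lemma says that the $G_2$ structure survives in a limit.

\begin{lem}\label{limit}
Let $\ell\in G^6_d(X)$ be a limit of series of horizontal curves.
After removal of its base points, $\ell$ is the series of a full
horizontal curve.
\end{lem}
\begin{proof}
Choose a closed disc on which the Wronskian of $\ell$ does not vanish.
On this disc the normalized operators of the sequence are eventually
holomorphic, and they converge to that of $\ell$.

Include $f=f_\al+f_\be$ in the standard principal $sl_2$-triple
$(e,h,f)$ of $\g$. By \eqref{chain} this triple is also principal in
$sl(V)$. We use the canonical form of Drinfeld and Sokolov \cite{DS},
see also \cite{Fr}. For every holomorphic normalized operator there is
a unique function $x(t)$ with values in the centralizer $sl(V)^e$ such
that the kernel of the operator is spanned by the coordinates of
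$\ga v_0$, where $\ga^{-1}\ga'=f+x$. The entries of $x$ are universal
differential polynomials in the coefficients of the operator.

For a horizontal curve with invertible $u_1,u_2$, the same reduction
can be carried out inside $G$. By uniqueness its function $x$ takes
values in $\g^e$. This property passes to the limit. Thus for $\ell$
we may take $\ga$ with values in $G$, and $\ga v_0$ is horizontal. So
a suitable basis of $\ell$ satisfies \eqref{main} on the disc, hence
on all of $X$.
\end{proof}

\subsection{Balanced flexes}
Let $s$ be a non-zero meromorphic section of $K^6$. A simple flex is
called {\it $s$-balanced} if $s=s(t)dt^6$ is holomorphic there and
\eqref{bal} holds. By the residue form of this condition in Lemma
\ref{A}, it does not depend on the coordinate.

\begin{prop}\label{key}
Let $0\leq e\leq n$. Let $Z\subset H_d(X)$ be a constructible set such
that every $\psi\in Z$ has at least $n-e$ simple flexes which are
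$s$-balanced. Then
\[
\dim Z\leq\tfrac34(n+e)+50.
\]
\end{prop}
\begin{proof}
Let $Y$ be the closure of $R(Z)$ in $\Sym^nX$ and put
$k=\lfloor\frac13\dim Y\rfloor$. By Lemma \ref{finite} we have
$\dim Z\leq 3k+50$, so it suffices to prove $4k\leq n+e$. Assume that
$k>(n-3k)+e$.

Choose distinct points $p_1,\dots,p_k$ which are neither zeros nor
poles of $s$. The divisor $p+\Sym^{m-1}X$ is ample in $\Sym^mX$ for
all $p$ and $m$, see \cite[Chapter VII]{ACGH}. Applying this $3k$
times, we find $R_\infty\in Y$ with $R_\infty\geq3(p_1+\dots+p_k)$.

Take $\psi_\nu\in Z$ with $R(\psi_\nu)\to R_\infty$. Write
$R(\psi_\nu)$ as the sum of $n-e$ balanced simple flexes and an
effective divisor $E_\nu$ of degree $e$. Passing to a subsequence, we
may assume that $E_\nu\to E$ and that the series of $\psi_\nu$
converge to a series $\ell$.

At most $n-3k$ of the points $p_j$ have multiplicity greater than $3$
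in $R_\infty$, and at most $e$ of them lie in $E$. So some $p_j$ has
multiplicity exactly $3$ and does not lie in $E$. Take a small disc
around it with a coordinate $t$ such that $t(p_j)=0$ and $s=dt^6$. For
large $\nu$, the disc contains exactly three points
$t_{\nu1},t_{\nu2},t_{\nu3}$ of $R(\psi_\nu)$, and they are balanced
simple flexes. By \eqref{bal} the residues of $A_\nu$ at these points
vanish. Hence
\[
A_\nu+\sum_{i=1}^3\frac{12}{(t-t_{\nu i})^2}
\]
is holomorphic in the disc. On the boundary circle it converges
uniformly to $A+36/t^2$, where $A$ belongs to $\ell$. It follows that
$A+36/t^2$ is holomorphic at $0$.

Lemma \ref{limit} and \eqref{double} now give positive integers $a,b$
with
\[
3a^2+3ab+b^2=25.
\]
For $a=1$ the left side takes the values $7,13,21,31,\dots$, for $a=2$
the values $19,28,\dots$, and for $a\geq3$ it is at least $37$. This
is a contradiction.
\end{proof}

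In the language of the Gaudin model, the double poles of $A$ are
Casimir eigenvalues and its residues are eigenvalues of the
Hamiltonians, see \cite{Fr}. The last step says that no irreducible
$G_2$-module has three times the Casimir eigenvalue of $V$.

\section{Deformations}\label{def}
In this section we compute the tangent spaces to the spaces of
horizontal curves. Sheaves are taken in the classical topology. We
assume $d>2g-2$ and put
\[
\rho=d+8(1-g)=n-14g+14.
\]

\subsection{The expected dimension}
Fix a family $\mathcal X\to S$ of curves of genus $g$ over a smooth
irreducible variety, which contains every curve and whose
Kodaira--Spencer maps are isomorphisms. For $g\geq1$ one can use
curves with a level three structure, and for $g=0$ the base is a
point. Let $H_d\to S$ be the scheme of full horizontal maps of degree
$d$ from the fibers to $Q$.

\begin{lem}\label{lower}
Locally, $H_d$ is cut out in a smooth space by a number of equations
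equal to the dimension of that space minus $(\rho+\dim S)$. The same
holds for $H_d(X)$ with $\rho$ in place of $\rho+\dim S$.
\end{lem}
\begin{proof}
Near $\psi$, the scheme of all maps from the fibers to $Q$ is cut out
by $h^1(\psi^*T_Q)$ equations in a smooth space of dimension
$h^0(\psi^*T_Q)+\dim S$, see \cite[I.2 and II.1]{K}. We have
$\chi(\psi^*T_Q)=5d+5(1-g)$.

A map is horizontal when the image of $d\psi$ in $H^0(\mathcal E)$
vanishes, where $\mathcal E=K\otimes\psi^*(T_Q/D)$. For horizontal
$\psi$, the bundle $\psi^*(T_Q/D)$ has a filtration with quotients
$L_\al^2L_\be$, $L_\al^3L_\be$ and $L_\al^3L_\be^2$. Their degrees are
$d$, $d+\deg L_\al$ and $(3d+\deg L_\be)/2$. By \eqref{deg} they are
positive and add up to $4d$. Therefore $H^1(\mathcal E)=0$, and near
$\psi$ the spaces $H^0(\mathcal E)$ form a vector bundle of rank
$4d+3(g-1)$. It remains to note that
$\chi(\psi^*T_Q)-\chi(\mathcal E)=\rho$. For fixed $X$ the argument is
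the same.
\end{proof}

\subsection{The linearized equation}
We follow the usual treatment of variations of integral curves, cf.\
\cite{BH}. In the frame \eqref{frame}, a section of $\psi^*T_Q$ is
\[
\xi=\xi_1f_\al+\xi_2f_{\al+\be}+\xi_3f_{2\al+\be}
+\xi_4f_{3\al+\be}+\xi_5f_{3\al+2\be}.
\]
Replacing $\ga$ by $\ga(1+\epsilon\xi)$ adds
$\epsilon(\xi'+[u_1f_\al+u_2f_\be,\xi])$ to $\ga^{-1}\ga'$. So the
linearization of horizontality is the operator
$\mathcal D:\psi^*T_Q\to\mathcal E$ given by
\begin{equation}\label{lin}
\mathcal D\xi=(\xi_3'+u_1\xi_2,\ \xi_4'+u_1\xi_3,\ \xi_5'+u_2\xi_4)\,dt.
\end{equation}
It is surjective on germs. Let $\V$ be its kernel. This sheaf of
vector spaces contains the line bundle $L_\al$, with coordinate
$\xi_1$, and $L_\al$ contains the image of $T_X$. Put
\[
\N=\V/T_X,\qquad \W=\V/L_\al.
\]
The kernel of $\N\to\W$ has finite support. Hence
$H^0(\N)\to H^0(\W)$ is onto and $H^1(\N)=H^1(\W)$.

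\begin{lem}\label{smooth}
If $H^1(\W)=0$, then $H_d$ is smooth of dimension $\rho+\dim S$ at
$\psi$. If also $\deg L_\al>2g-2$, then $H_d(X)$ is smooth of
dimension $\rho$ at $\psi$.
\end{lem}
\begin{proof}
The first order deformations of the pair $(X,\psi)$ are the sections
of $\psi^*T_Q/T_X$, see \cite{Ho}. The horizontal ones are the
sections of $\N$. By the choice of $S$, the tangent space to $H_d$
maps onto $H^0(\N)$ with kernel $H^0(T_X)$. Since
$H^1(\mathcal E)=H^1(\N)=0$, the exact sequence
\[
0\to\N\to\psi^*T_Q/T_X\to\mathcal E\to0
\]
gives $h^0(\N)=\rho-\chi(T_X)$. So the tangent space has dimension
$\rho+h^1(T_X)=\rho+\dim S$, and Lemma \ref{lower} applies.

The tangent space to $H_d(X)$ is $H^0(\V)$. Under the second
assumption $H^1(L_\al)=0$, so $H^1(\V)=0$ and $h^0(\V)=\rho$.
\end{proof}

By \eqref{lin}, a section of $\W$ is determined by $w=\xi_5$:
\begin{equation}\label{back}
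\xi_4=-w'/u_2,\qquad \xi_3=-\xi_4'/u_1,\qquad \xi_2=-\xi_3'/u_1.
\end{equation}
Thus $\W$ is the subsheaf of the line bundle $M=L_\al^3L_\be^2$ formed
by those $w$ for which the functions \eqref{back} are holomorphic. It
equals $M$ outside $R(\psi)$. At a simple flex it is given by
$w'(0)=0$. At a point of type $(a,b)$ it contains all $w$ of order at
least $2a+b$.

\subsection{Free curves}
For $p\neq q$, let $\W_{p,q}\subset\W$ consist of the sections which
have order at least $2a+b+2$ at each of these two points, $(a,b)$
being the type of the point.

\begin{defn}
A horizontal curve is {\it free} if $H^1(\W_{p,q})=0$ for all
$p\neq q$.
\end{defn}

A first order deformation of $(X,\psi)$, together with an extension of
the coordinate $t$ at $p$ to the deformed curve, gives a germ
$\xi\in\V_p$. The equation $t=0$ then defines a first order motion of
$p$. We call the numbers
$\xi_1,\xi_1',\xi_2,\xi_2',\xi_3,\xi_4,\xi_5$, evaluated at $t=0$, the
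{\it data} at $p$.

\begin{lem}\label{data}
Let $\psi$ be free. Then $H^1(\W)=0$, and the data of a horizontal
first order deformation can be prescribed at any two distinct points.
If $\deg L_\al>2g$, then the data at any one point can be prescribed
for a deformation which keeps $X$ and $t$ fixed.
\end{lem}
\begin{proof}
The sheaf $\W/\W_{p,q}$ is supported at $p$ and $q$. So $H^1(\W)=0$
and $H^0(\W)$ maps onto $H^0(\W/\W_{p,q})$. Locally, $\mathcal D\xi=0$
can be solved with any function $\xi_2$ and any initial values of
$\xi_3,\xi_4,\xi_5$. By \eqref{back}, a change of $w$ of order at
least $2a+b+2$ affects neither these values nor $\xi_2(0),\xi_2'(0)$.
Therefore the last five data at both points are attained by a section
of $\W$, and hence by a section of $\N$. The germs of $\xi_1$ can then
be changed arbitrarily, by adding a section of $L_\al/T_X$ and
changing the extensions of the coordinates.

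If $\deg L_\al>2g$, then $H^1(L_\al(-2p))=0$. So the section of $\W$
lifts to $H^0(\V)$, and the lift can be chosen with any
$\xi_1(0),\xi_1'(0)$.
\end{proof}

\begin{lem}\label{obs}
Suppose that $\psi$ is not free and that $R(\psi)$ has at least $n-c$
distinct points. Then there is a non-zero meromorphic section $s$ of
$K^6$ with at most $2c+10$ poles, counted with multiplicity, such that
at least $n-2c-2$ simple flexes are $s$-balanced.
\end{lem}
\begin{proof}
Choose $p,q$ with $H^1(\W_{p,q})\neq0$ and an effective divisor $E$
with $M(-E)\subset\W_{p,q}$. Then $H^1(\W_{p,q})$ is the cokernel of
the connecting map
\[
H^0(\W_{p,q}/M(-E))\to H^1(M(-E)).
\]
By Serre duality there is a non-zero meromorphic section $\eta\,dt$ of
$K\otimes M^{-1}$ such that $\Res(\eta w\,dt)=0$ for every germ $w$ of
$\W_{p,q}$ at every point. The expression $s=\eta u_1^3u_2^2\,dt^6$ is
a global meromorphic section of $K^6$.

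Away from $R(\psi)$, $p$ and $q$, the section $s$ is holomorphic. At a
simple flex other than $p,q$, we may take any $w$ with $w'(0)=0$. So
$\eta$ has at most a double pole and no residue. By Lemma \ref{A} the
flex is $s$-balanced. At a multiple point of $R(\psi)$ other than
$p,q$ we have
\[
\ord s\geq3(a-1)+2(b-1)-(2a+b)=a+b-5\geq-2.
\]
In the same way $\ord s\geq a+b-7\geq-5$ at $p$ and at $q$.

Finally, $R(\psi)$ has at most $c$ multiple points, and their total
multiplicity is at most $2c$.
\end{proof}

\begin{prop}\label{free}
Let $d\geq1000(g+1)$. The curves which are not free lie in a
constructible set $\Sigma\subset H_d$ such that for every $X$
\[
\dim(\Sigma\cap H_d(X))\leq\rho-8g-2.
\]
\end{prop}
\begin{proof}
Put $c=22g+35$. Let $\Sigma_1$ be the set of curves for which
$R(\psi)$ has fewer than $n-c$ distinct points. Let $\Sigma_2$ be the
set of curves for which a section $s$ as in Lemma \ref{obs} exists.
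Both sets are constructible, and every curve outside
$\Sigma=\Sigma_1\cup\Sigma_2$ is free.

Fix $X$. By Lemma \ref{finite},
\[
\dim(\Sigma_1\cap H_d(X))\leq(n-c-1)+48=n-22g+12=\rho-8g-2.
\]
A section $s$ is determined up to a scalar by its divisor. So the
sections with at most $2c+10$ poles depend, up to a scalar, on at most
$2(2c+10)+12g-12$ parameters. For each of them we apply Proposition
\ref{key} with $e=2c+2$. This gives
\begin{align*}
\dim(\Sigma_2\cap H_d(X))&\leq(4c+12g+8)+\tfrac34(n+2c+2)+50\\
&=\tfrac34n+133g+252.
\end{align*}
The last number is at most $n-22g+12$ if $n\geq620g+960$, and we have
$n\geq1006g+994$.
\end{proof}

\section{Curves of prescribed degree}\label{exist}
In this section we show that $H_d(X)$ is non-empty for all large $d$.
As in \cite{Br}, we solve a period problem in Cartan's local
coordinates. The additional points are the control of the degree and a
branch point of high order.

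\subsection{The Hilbert--Cartan coordinates}
Let $x$ be a non-constant meromorphic function on $X$. In this section
a prime denotes $d/dx$. Let $y$ be a meromorphic function such that
$y''\not\equiv0$ and
\begin{equation}\label{exact}
y\,dx,\quad xy\,dx,\quad y^2dx\qquad\text{are exact.}
\end{equation}
Then there are meromorphic functions $F,Z$ with $F''=y$ and $Z'=y^2$.
Define $\psi_0,\dots,\psi_6$ to be
\begin{gather*}
1,\qquad x,\qquad y,\qquad xy-2F',\qquad x^2y-4xF'+6F,\\
2yF'-3Z,\qquad 2y(xF'-3F)+4(F')^2-3xZ.
\end{gather*}

\begin{lem}\label{HC}
These functions span the linear series of a full horizontal curve.
\end{lem}
\begin{proof}
Differentiation shows that the quotients $\psi_j''/y''$ are
\begin{equation}\label{quot}
0,\quad 0,\quad 1,\quad x,\quad x^2,\quad 2F',\quad 2(xF'-3F).
\end{equation}
The third derivatives of the last two are $2y''$ and $2xy''$. Hence,
near a general point, the $\psi_j$ form a basis of the kernel of
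\eqref{op} with $t=x$, $u_1=1$ and $u_2=y''$. After a constant change
of basis they satisfy \eqref{main} locally, and therefore globally.
\end{proof}

\subsection{The periods}
\begin{prop}\label{nonempty}
Let $p\in X$ and $d\geq84g+25$. There is $\psi\in H_d(X)$ such that
$d\psi$ vanishes at $p$ to order at least $4g$.
\end{prop}
\begin{proof}
Put $l=4g+1$ and $m=38g+7$. Write $d=2l+2r+7\varepsilon$ with
$\varepsilon\in\{0,1\}$. Then $r>m$.

Choose $x$ with a pole of order $l$ at $p$ and no other poles. The
divisor $C$ of zeros of $dx$ has degree $6g$. Choose $q\neq p$ outside
$C$, and add a constant to $x$ so that $x(q)=0$. By Riemann--Roch
there is a function $y_0$, holomorphic away from $p$ and $q$, with a
pole of order exactly $r$ at $p$ and with
$y_0=\varepsilon x^{-4}+O(x^4)$ at $q$.

Let $U\subset H^0(\mathcal O(mp))$ consist of the functions whose
expansion at $q$ has no term $x^3$. For $y\in U+\C y_0$, the three
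forms in \eqref{exact} have no residue at $q$, and hence none at $p$.
Their cohomology classes define a polynomial map
\[
\Phi:U+\C y_0\to H^1(X,\C)^3.
\]
We have $x^2\in U$ and $\Phi(x^2)=0$. We claim that the differential
of $\Phi|_U$ at $x^2$, which is
\[
k\mapsto([k\,dx],\ [xk\,dx],\ 2[x^2k\,dx]),
\]
is onto.

Any class in $H^1(X,\C)$ equals $[d\phi]$ for an abelian integral
$\phi$ which is holomorphic away from $p$ and has a pole of order at
most $2g$ at $p$. We have $m-\deg(6C+7q)=2g$. So, after subtracting an
element of $H^0(\mathcal O(mp))$, we may assume that chosen local
branches of $\phi$ vanish on the divisor $6C+7q$.

For $j=0,1,2$ the function $k_j=(x^j\phi)'''$ is single-valued. It is
holomorphic at a point of multiplicity $\mu$ in $C$, because
$6\mu-3(\mu+1)\geq0$. It is $O(x^4)$ at $q$, and its pole at $p$ has
order at most $m$. Thus $k_j\in U$. Put
$\langle u,v\rangle=uv''-u'v'+u''v$. For $i=0,1,2$ we have
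$x^ik_j\,dx=d\langle x^i,x^j\phi\rangle$, and therefore
\[
[x^ik_j\,dx]=\langle x^i,x^j\rangle\,[d\phi].
\]
The matrix $\langle x^i,x^j\rangle$ is antidiagonal with entries
$2,-1,2$. The claim follows.

By the implicit function theorem, for small $\lambda\neq0$ there is
$h\in U$ with $\Phi(h+\lambda y_0)=0$. We apply Lemma \ref{HC} to
$y=h+\lambda y_0$. Since $\psi_0=1$, the degree of the curve is the
sum over $p$ and $q$ of the largest pole order among the $\psi_j$.

At $p$ we have $y\sim\kappa x^{\sigma}$ with $\kappa\neq0$ and
$\sigma=r/l>1$. Hence
\[
y''\sim\kappa\sigma(\sigma-1)x^{\sigma-2},\qquad
xF'-3F\sim\frac{\kappa(\sigma-1)}{(\sigma+1)(\sigma+2)}\,x^{\sigma+2}.
\]
By \eqref{quot}, $\psi_6$ has a pole of order exactly $2r+2l$. The
other $\psi_j$ have poles of order at most $2r+l$. In particular
$d\psi$ vanishes at $p$ to order at least $l-1=4g$.

If $\varepsilon=0$, there are no poles at $q$. If $\varepsilon=1$,
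then $\psi_5\sim(\frac37-\frac23)\lambda^2x^{-7}$ at $q$, and the
other $\psi_j$ have poles of order at most $6$. So the degree is
$2r+2l+7\varepsilon=d$.
\end{proof}

\section{The moduli spaces}\label{mod}
We now combine the previous sections. By Proposition \ref{bryant}, the
statements below describe the full superminimal almost complex curves
of genus $g$ and area $4\pi d$ in $S^6$.

\subsection{Varying conformal structure}
\begin{theorem}\label{thmA}
Let $d\geq1000(g+1)$.
\begin{enumerate}
\item The scheme $H_d$ is a normal local complete intersection of pure
dimension $\rho+\dim S$, and it maps onto $S$. Consequently the moduli
space of pairs $(X,\psi)$ is non-empty, normal and of pure dimension
$d+5(1-g)$.
\item For a general $X$, the space $H_d(X)$ has pure dimension
$d+8(1-g)$.
\item The curves for which $\pi\circ\psi:X\to S^6$ is an embedding are
dense in $H_d$ in the classical topology.
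\end{enumerate}
\end{theorem}
\begin{proof}
The map $H_d\to S$ is onto by Proposition \ref{nonempty}. By Lemma
\ref{lower}, every component of $H_d$ has dimension at least
$\rho+\dim S$. By Proposition \ref{free}, the closure of $\Sigma$ has
dimension at most $\rho+\dim S-2$. Its complement $H^\circ$ consists
of free curves, so it is smooth of dimension $\rho+\dim S$ by Lemmas
\ref{data} and \ref{smooth}. Hence $H_d$ has this pure dimension. By
Lemma \ref{lower} it is a local complete intersection. It is smooth in
codimension one, and therefore normal.

The map from $H_d$ to the moduli stack of pairs is smooth and
surjective, of relative dimension $h^0(T_X)$. Since
$\rho+h^1(T_X)-h^0(T_X)=d+5(1-g)$, we obtain (1). Part (2) follows
from the theorem on the dimension of a general fiber.

To prove (3), let $\mathcal Y\to H^\circ$ be the pullback of
$\mathcal X$. The derivatives $d\psi$ form a section of the rank two
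bundle $K\otimes\psi^*D$ on $\mathcal Y$. Let $(\psi,p)$ be a zero of
this section, so that $u_1(p)=0$. Consider a tangent vector to
$\mathcal Y$ whose data satisfy $\xi_1(0)=0$. By the computation
preceding \eqref{lin}, the derivative of the section along this vector
is $(\xi_1'(0),\xi_2'(0))$. Lemma \ref{data} shows that the section is
transverse to zero. Its zero locus thus has codimension two in
$\mathcal Y$, and the immersions form a dense open subset of
$H^\circ$.

By Lemma \ref{data} again, the map
$(\psi,p,q)\mapsto(\psi(p),\psi(q))$ is a submersion to $Q\times Q$ on
the set $p\neq q$. So is its composition with $\pi\times\pi$. The
triples with $\pi\psi(p)=\pi\psi(q)$ therefore form a submanifold of
real codimension $6$. The pair $(p,q)$ has only four real parameters,
so the image of this submanifold in $H^\circ$ has measure zero. An
immersion outside this image gives an embedding in $S^6$.
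\end{proof}

\subsection{Fixed conformal structure}
\begin{theorem}\label{thmB}
Let $X$ be any compact Riemann surface of genus $g$, and let
$d\geq1000(g+1)$. Then $H_d(X)$ has a generically smooth component of
dimension $d+8(1-g)$ whose general member is an immersion. In
particular, $X$ has an unbranched full superminimal almost complex
immersion in $S^6$ of area $4\pi d$.
\end{theorem}
\begin{proof}
Fix $p\in X$. Let $H'\subset H_d(X)$ be the set of curves for which
$d\psi$ vanishes at $p$ to order at least $4g$. It is non-empty by
Proposition \ref{nonempty}. Since $d\psi$ is a section of a rank two
bundle, $H'$ is locally given by $8g$ equations. By Lemma \ref{lower},
$\dim H'\geq\rho-8g$. By Proposition \ref{free}, $H'$ contains a free
curve $\psi$.

For this curve \eqref{deg} gives $\deg L_\al\geq2g+2$. By Lemmas
\ref{data} and \ref{smooth}, $H_d(X)$ is smooth of dimension $\rho$ at
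$\psi$. As in the previous proof, the last statement of Lemma
\ref{data} shows that the section $d\psi$ on $H_d(X)\times X$ is
transverse to zero along $\{\psi\}\times X$. Since $X$ is compact, the
zero locus has codimension two over a neighborhood of $\psi$. A
general curve in this neighborhood is therefore an immersion.
\end{proof}

\begin{example}\label{ex}
Let $g\geq2$ and $d=2e$ with $e\geq8$. By \cite{Fe}, the full
horizontal maps $\Pb^1\to Q$ of degree $e$ depend on $e+8$ parameters.
Compose them with the double covers of $\Pb^1$ branched at $2g+2$
points, and divide by $PGL_2$. We get a family of pairs $(X,\psi)$ of
dimension $e+2g+7$. This exceeds $d+5(1-g)$ when $d<14g+4$. So the
bound on $d$ in Theorem \ref{thmA} cannot be replaced by one which
grows more slowly than linearly in $g$.
\end{example}

\end{document}
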